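\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\M}{{\cal M}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Sc}{{\mathbb S}}
\newcommand{\Ps}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ol}{\overline}
\begin{document}

\begin{center}
{\bf\boldmath INDIRECT $CP$ VIOLATION FOR CHIRAL MESONS WITH ANY NUMBER OF
GENERATIONS, AND THE ORDER AT WHICH $CP$-ODD INVARIANTS APPEAR.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} Indirect $CP$ violation is studied in Machet's
$SU(2)_L\times U(1)$ gauge theory of $J=0$ mesons \cite{Machet98}, for $n$
generations and general mass terms. It is proved that:\\
- mass terms which distinguish the flavours conserve $CP$ if and only if their
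basis invariants are real up to an order $d_n$, where $d_2=3$, $d_3=9$ and
\[
\frac{(3n+1)2^n-(-1)^n}{9}\ \le\ d_n\ \le\ \frac{2^{n-1}(1+n\log_2 5)}{3}\,;
\]
- for every $n\ge2$ and every quark mixing matrix, there is a renormalizable
Lagrangian whose mass terms conserve $P$ and violate $CP$, although all their
$CP$-odd invariants vanish below the lower bound. The two-generation example of
\cite{Machet98}, by contrast, conserves $CP$;\\
- the same values and bounds hold for the potential of $n$ Higgs doublets with a
non-degenerate quadratic term. For such potentials this answers the question of
where the list of $CP$-odd invariants can stop, exactly for three doublets and
to within $20\%$ for any larger number.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction; the model and its symmetries.}
\label{sec:intro}

In the electroweak theory of \cite{Machet96,Machet98}, the fields are the scalar
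and pseudoscalar mesons, which transform like quark-antiquark bilinears and carry
their own mass terms. Ref.~\cite{Machet98} concluded from two examples that a
complex quark mixing matrix need not produce indirect $CP$ violation, and that
two generations can produce it. My aim is to replace the examples by a necessary
and sufficient condition for any number of generations, and to find how many
powers of the mass terms this condition must involve.

Take $n$ generations, that is $N=2n$ flavours. The $2N^2$ mesons fill a complex
$N\times N$ matrix
\begin{equation}
\Sigma=\Sc+i\,\Ps ,
\end{equation}
where the hermitian matrices $\Sc$ and $\Ps$ contain the scalars and the
pseudoscalars. Parity is $\Sigma\to\Sigma^\dagger$. A bar denotes complex
conjugation, and orthogonality refers to the scalar product
$\Re\Tr\Sigma^\dagger\Sigma'$.

The quark mixing matrix $\K$ enters the $SU(2)_L$ generators of \cite{Machet98}
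through conjugation by ${\mathbb R}={\rm diag}(\I,\K)$. The substitution
$\Sigma\to{\mathbb R}\Sigma{\mathbb R}^\dagger$ removes it without affecting
parity, electric charge or any flavour-symmetric interaction. I use this basis
throughout, so all results hold for every $\K$. Writing
${\mathbb C}^N={\mathbb C}^2\otimes{\mathbb C}^n$, the gauge group acts on the
first factor:
\begin{equation}
\Sigma\to g\,\Sigma\,\gamma,\qquad g\in SU(2),\quad
\gamma=e^{-i\beta\sigma_3/2}.
\label{eq:gauge}
\end{equation}
With $\tau_\mu=(1,i\vec\sigma)$ and hermitian $n\times n$ matrices
$\varphi^\mu,\chi^\mu$, one has
\begin{equation}
\Sigma=\sum_{\mu=0}^3\tau_\mu\otimes(\varphi^\mu+i\chi^\mu).
\label{eq:quad}
\end{equation}
The components of $\varphi$ are the $(\Sc^0,\vec\Ps)$ quadruplets of
\cite{Machet98}, and those of $\chi$ are the $(\Ps^0,\vec\Sc)$ quadruplets. The
custodial group $SU(2)_V$ acts by $\Sigma\to g\Sigma g^\dagger$.

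The Lagrangian is $\frac12\Tr(D_\mu\Sigma)^\dagger D^\mu\Sigma-V$, and the vacuum
is $\langle\Sigma\rangle=v\I$ as in \cite{Machet98}. Strong interactions are
represented in $V$ by the chirally symmetric term
\begin{equation}
V_s=\lambda\Tr(\Sigma^\dagger\Sigma-v^2)^2,\qquad\lambda>0 .
\end{equation}

To establish $CP$ violation one has to exclude every possible definition of $CP$.
Such a definition combines the usual transformation of space and of the gauge
fields with a real-linear isometry $\theta$ of the mesons. Invariance of the
gauge interactions and of the vacuum reads
\begin{equation}
\theta(g\Sigma\gamma)=\bar g\,\theta(\Sigma)\,\bar\gamma,\qquad\theta(\I)=\I .
\label{eq:theta}
\end{equation}
I call $\theta$ a {\em $CP$ transformation} if it also preserves $V_s$.
Appendix~\ref{app:CP} shows that there are exactly two types, both labelled by
$u\in U(n)$:
\begin{equation}
{\rm I}:\ \Sigma\to(1\otimes u)\,\ol\Sigma\,(1\otimes u)^\dagger,\qquad
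{\rm II}:\ \Sigma\to(\sigma_2\otimes u)\,\Sigma\,(\sigma_2\otimes u)^\dagger .
\label{eq:types}
\end{equation}
The $CP$ of \cite{Machet98} is of type I with $u=\I$. Type II exchanges the up
and down sectors.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The mass terms and their invariants.}
\label{sec:mass}

Let $X=\Sigma-v\I$, with $n\times n$ blocks $X^{uu},X^{ud},X^{du},X^{dd}$. From
now on $\Sc$ is the hermitian part of $X$. Let $\hat X$ be the part of $X$
orthogonal to the three Goldstone directions $i\vec\sigma\otimes\I$. The
{\em mass form} $\M(X)$ is the quadratic part of $V$. It conserves electric
charge and depends only on $\hat X$, in which I take it to be positive definite.

There is {\em indirect $CP$ violation} when no $CP$ transformation preserves
$\M$, or equivalently when none maps every mass eigenspace onto itself.

Every such form comes from a gauge-invariant potential of degree four. To see
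this, split $\Sigma=q+\Sigma_\perp$, where $q$ is the orthogonal projection on
the real span of the $\tau_\mu\otimes\I$ (the Higgs quadruplet), and set
\begin{equation}
\Xi=\frac1v\,q^\dagger\Sigma_\perp+\frac1{2v}\,(q^\dagger q-v^2).
\end{equation}
The two terms are orthogonal, and $\Xi=\hat X+O(X^2)$. Under (\ref{eq:gauge}),
$\Xi\to\gamma^\dagger\Xi\gamma$, which is a rotation by the electric charge.
Hence, for any mass form $\M'$, the potential
\begin{equation}
V=V_s+\M'(\Xi)
\label{eq:V}
\end{equation}
is gauge invariant and non-negative, and it vanishes only on the gauge orbit of
$v\I$. Its mass form is
\begin{equation}
\M=4\lambda v^2\Tr\Sc^2+\M' ,
\label{eq:MM}
\end{equation}
and any prescribed $\M$ can be written in this way with $\lambda$ small enough.
Eq.~(\ref{eq:theta}) alone gives $\theta(q)=\bar q$ and
$\theta(q^\dagger\Sigma_\perp)=\bar q^{\,\dagger}\theta(\Sigma_\perp)$, so that
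\begin{equation}
\Xi(\theta\Sigma)=\theta\,\Xi(\Sigma).
\label{eq:cov}
\end{equation}
A $CP$ transformation therefore preserves (\ref{eq:V}) exactly when it preserves
$\M$.

Let $F^1,\dots,F^8$ be the blocks of $X$ and of $X^\dagger$. A change of basis
among generations acts on each of them by $F\to uFu^\dagger$. There is a unique
expansion
\begin{equation}
\M=\sum Z^{AB}_{ij,kl}\,F^A_{ij}F^B_{kl},\qquad Z^{AB}_{ij,kl}=Z^{BA}_{kl,ij}.
\label{eq:Z}
\end{equation}
Since $\M$ is real, the conjugate of a component of $Z$ is again a component of
$Z$, and $X\to\ol X$ changes $Z$ into $\ol Z$. Mesonic mass terms thus carry four
generation indices, where quark masses carry two.

The generations are distinguished by the hermitian matrix
\begin{equation}
Y_{ik}=\sum_j\ \bigl(\mbox{coefficient of }\ol{X^{ud}_{ij}}\,X^{ud}_{kj}
\mbox{ in }\M\bigr),
\end{equation}
which averages the charged mass terms over one constituent and transforms like
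the $F$'s. I call $\M$ {\em non-degenerate} when:\\
- the $n$ eigenvalues of $Y$ are distinct;\\
- the restrictions of $\M$ to the $uu$ and $dd$ blocks have different traces.\\
Both conditions hold outside a set of measure zero. The second one only serves to
exclude type II, which maps one block isometrically onto the other.

An {\em invariant of order $d$} is a complete contraction of $d$ tensors
$Z^{AB}$, with any labels $A,B$. Each of the $2d$ row indices ($i$ or $k$ in
(\ref{eq:Z})) is joined to one of the $2d$ column indices ($j$ or $l$) through a
matrix $Y^p$, with $0\le p\le n-1$. Higher powers add nothing, by the
Cayley--Hamilton theorem. There are finitely many invariants of each order, and
they can be evaluated in any basis. They are conjugated by $Z\to\ol Z$, so their
imaginary parts are $CP$-odd.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\boldmath The condition for indirect $CP$ violation.}
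\label{sec:CP}

For three generations of quarks, one invariant decides whether $CP$ is violated
\cite{KMJ}. Invariants for several Higgs doublets were introduced in \cite{LSB},
and a complete set is known for two doublets \cite{GH}. Beyond that case,
$CP$-odd invariants with up to six quartic couplings have been constructed
\cite{VKLN}. Recently the Hilbert series for three doublets was computed,
together with the invariants up to cubic order \cite{BR}. There are also criteria
which use eigenvectors instead of invariants \cite{covariant}. Ivanov, Nishi and
Trautner \cite{INT} pointed out that, already for three doublets, it is not known
at which order the construction of $CP$-odd invariants may be stopped.

The meson theory raises the same question for its mass terms. Define
\begin{equation}
L_n=\frac{(3n+1)2^n-(-1)^n}{9},\qquad U_n=\frac{2^{n-1}(1+n\log_25)}{3}.
\end{equation}
One has $L_n=3,9,23,57$ for $n=2,3,4,5$, and $U_n<1.2\,L_n$ for $n\ge4$.

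\medskip\noindent
{\bf Theorem.} {\em Let $n\ge2$. There is a smallest integer $d_n$ such that a
non-degenerate mass form violates $CP$ if and only if one of its invariants of
order at most $d_n$ is not real. It satisfies
\begin{equation}
d_2=3,\qquad d_3=9,\qquad L_n\le d_n\le U_n .
\label{eq:main}
\end{equation}
The lower bound holds already for mass forms which conserve parity.}
\medskip

I first examine the example of \cite{Machet98}. The theorem is proved in
subsections \ref{sub:rel} to \ref{sub:lower} and carried over to Higgs potentials
in subsection \ref{sub:NHDM}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{\boldmath The original two-generation example conserves $CP$.}
\label{sub:old}

Section 3.2 of \cite{Machet98} takes two quadruplets $\varphi_2,\varphi_3$ with
the same $CP$ properties and forms complex combinations $\xi_2,\xi_3$ of them. It
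then introduces the mass terms $\mu_2^2\bar\xi_2\xi_2+\mu_3^2\bar\xi_3\xi_3$. As
the expansion given there shows, these terms are a real linear combination of
$\varphi_2\cdot\varphi_2$, $\varphi_3\cdot\varphi_3$ and
$\varphi_2\cdot\varphi_3$. Each product is invariant under $\Sigma\to\ol\Sigma$.
A real rotation of $(\varphi_2,\varphi_3)$ diagonalizes both the kinetic and the
mass terms, and the resulting neutral states are $CP$ eigenstates.

The diagonal appearance of the Lagrangian in the $\xi$'s does not make them
normal modes, because the $\bar\xi$'s are linear combinations of the $\xi$'s.
This dependence was noticed in \cite{Machet01}, where it was interpreted as an
ambiguity of the spectrum. For commuting fields there is no ambiguity: the
squared masses are the eigenvalues of the real mass matrix.

Other mass terms from \cite{Machet98} would not break every $CP$ transformation
either. They all preserve $SU(2)_V$, which contains the map of type II with
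$u=\I$. This is an instance of the known link between custodial symmetry and $CP$
conservation \cite{custodial}.

\medskip
Conclusion: {\em the example of \cite{Machet98} is invariant under its own
definition of $CP$. Moreover, every custodially symmetric mass form is invariant
under some $CP$ transformation.}

\medskip
Remark: for $n=1$, a mass form which conserves parity is a real combination of
$|\Sc^{ud}|^2$, $|\Ps^{ud}|^2$ and products of two neutral fields of equal
parity. It is then invariant under $X\to\ol X$, so at least two generations are
needed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{\boldmath $CP$ conservation is decided by integer relations among
flavour charges.}
\label{sub:rel}

This step adapts the usual analysis of rephasings \cite{IKV,BI}. Let $\M$ be
non-degenerate. If it conserves $CP$, the transformation is of type I. Then
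$\ol Z$ differs from $Z$ by a change of basis, and all invariants are real.

For the converse, diagonalize $Y$ and list the non-zero components of $Z$ as
$z_a$. To the component with indices $ij,kl$ attach the {\em weight}
\begin{equation}
w_a=(e_i-e_j)+(e_k-e_l)\in\Z^n,
\label{eq:weight}
\end{equation}
where $e_1,\dots,e_n$ is the standard basis. A {\em relation} is an integer
vector $c$ with $\sum c_aw_a=0$, and its {\em length} is $|c|=\sum|c_a|$. It
defines a product of $|c|$ components of $Z$,
\begin{equation}
z^c=\prod_{c_a>0}z_a^{\,c_a}\prod_{c_a<0}\bar z_a^{\,-c_a}.
\end{equation}
In this product each value $1,\dots,n$ occurs as often among the row indices as
among the column indices. Pair equal indices, and join each pair by the
corresponding spectral projector of $Y$. The projectors have rank one and are
real polynomials in $Y$ of degree $n-1$. Hence $z^c$ is a real linear combination
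of invariants of order $|c|$.

Suppose now that the group of relations is generated by relations of length at
most $d$, and that all invariants of order at most $d$ are real. The homomorphism
\[
c\mapsto\prod_a(\bar z_a/z_a)^{c_a}=\ol{z^c}/z^c
\]
equals $1$ on these generators, and so on all relations. Therefore
$w_a\mapsto\bar z_a/z_a$ defines a character of the lattice spanned by the
weights. It extends to $\Z^n$, which means that $\bar z_a=e^{i\phi\cdot w_a}z_a$
for some real vector $\phi$. This says that $\M$ is invariant under type I with
$u={\rm diag}(e^{i\phi_1},\dots,e^{i\phi_n})$.

\medskip
Conclusion: {\em if the relations among the weights are generated in length at
most $d$, the invariants of order at most $d$ decide whether $CP$ is conserved.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{\boldmath Invariants of order at most $U_n$ are sufficient.}
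\label{sub:upper}

Consider any finite family of vectors of the form (\ref{eq:weight}).

For $n=2$ they are $0$, $\pm1$ or $\pm2$ times $e_1-e_2$. Expressing each of them
through a shortest non-zero one generates all relations in length at most $3$.

Let now $n\ge3$. A matrix whose columns have the form $e_i-e_j$ has all its
minors equal to $0$ or $\pm1$, being the incidence matrix of a directed graph.
Expanding each weight into its two terms shows that every $r\times r$ minor of a
matrix of weights has modulus at most $2^r$. This bound is known from the study
of abelian symmetries of Higgs potentials \cite{IKV}.

\medskip\noindent
$\bullet$ {\em Reduction to a finite group.} Let $\Lambda$ be the lattice spanned
by the family, and $r\le n-1$ its rank. Choose $r$ independent members
$b_1,\dots,b_r$ whose span $\Lambda_0$ has the largest possible index $h$ in
$\Lambda$. Since $h$ divides every $r\times r$ minor of the $b$'s,
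\begin{equation}
h\le2^r\le2^{n-1}.
\end{equation}
Every weight has coordinates of modulus at most $1$ in the basis $b$; otherwise,
exchanging it with one of the $b$'s would increase $h$.

Let $g_1,g_2,\dots$ be the classes in $\Lambda/\Lambda_0$ of the remaining
members. Each relation among the $g_j$ extends uniquely to a relation of the
whole family, and all relations arise in this way. If the former has length
$\ell$, each $b_i$ receives a coefficient of modulus at most $\ell$. The
extension thus has length at most $n\ell$.

Let $h_j$ be the order of $g_j$ modulo the subgroup generated by
$g_1,\dots,g_{j-1}$, so that $\prod_jh_j=h$. Reducing coefficients successively,
from $i=j-1$ down to $i=1$, gives relations
\begin{equation}
h_j\,g_j=\sum_{i<j}a_{ji}\,g_i,\qquad|a_{ji}|\le\lfloor h_i/2\rfloor .
\label{eq:tower}
\end{equation}
These generate all relations among the $g$'s: the last non-zero coefficient of
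any relation is a multiple of the corresponding $h_j$, and can be removed.

Let $\ell_j$ be the length of (\ref{eq:tower}), and $h'=\prod_{i<j}h_i$. A sum of
integers $\ge2$ does not exceed their product. So, when $h'\ge2$,
\[
\ell_j\le h_j+\frac{h'}2\le1+\frac{h_jh'}2\le1+2^{n-2}.
\]
When $h'=1$, $\ell_j=h_j$. The extension of (\ref{eq:tower}) therefore has length
at most
\begin{equation}
n\,(2^{n-2}+1)\le\tfrac34\,n\,2^{n-1}<U_n,
\label{eq:easy}
\end{equation}
except possibly when $h'=1$ and $h_j>2^{n-2}$. For $n=3$ the left side of
(\ref{eq:easy}) is $9$.

\medskip\noindent
$\bullet$ {\em The exceptional relation.} Suppose $h'=1$ and $h_j>2^{n-2}$. Then
$r=n-1$ and $h_j=h$. Identify the integer vectors of zero sum with $\Z^{n-1}$ by
dropping the last coordinate. From
\[
h\,[\Z^{n-1}:\Lambda]=|\det(b_1,\dots,b_{n-1})|\le2^{n-1}
\]
it follows that $\Lambda=\Z^{n-1}$. The $b$'s and the weight with class $g_j$ are
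thus $n$ vectors $x_1,\dots,x_n$ which generate $\Z^{n-1}$. The relation involves
only these vectors, and the last of them has coefficient $h=|\det b\,|$. By
Cramer's rule its length is
\begin{equation}
|c|=\sum_{i=1}^n\bigl|\det(x_k)_{k\ne i}\bigr| .
\end{equation}

Write $x_k=\alpha_k^0+\alpha_k^1$ as in (\ref{eq:weight}). Choose
$\epsilon\in\{0,1\}^n$ uniformly at random, and let $T(\epsilon)$ be the set of
those $i$ for which $\det(\alpha_k^{\epsilon_k})_{k\ne i}=\pm1$. Expanding the
determinants gives
\begin{equation}
|c|\le2^{n-1}\,\langle\,|T|\,\rangle,
\label{eq:mean}
\end{equation}
where the brackets denote the average over $\epsilon$.

The signed cofactors are the coefficients of a linear relation among the $n$
vectors $\alpha_i^{\epsilon_i}$. Modulo $2$, this relation is
$\sum_{i\in T}\alpha_i^{\epsilon_i}\equiv0$. Since
$\alpha_i^{\epsilon_i}\equiv\alpha_i^0+\epsilon_ix_i$, the event
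$T(\epsilon)=T_0$ requires
\begin{equation}
\sum_{i\in T_0}\epsilon_i\,x_i\equiv\sum_{i\in T_0}\alpha_i^0\pmod2 .
\label{eq:mod2}
\end{equation}
The $n$ vectors $x_i$ generate $\Z^{n-1}$, so they satisfy exactly one
non-trivial relation modulo $2$. Eq.~(\ref{eq:mod2}) then has at most two
solutions $(\epsilon_i)_{i\in T_0}$, and
\begin{equation}
{\rm Prob}\,(T=T_0)\le2^{1-|T_0|}.
\label{eq:prob}
\end{equation}
By convexity of the exponential,
\begin{equation}
8^{\langle|T|\rangle}\le\bigl\langle8^{|T|}\bigr\rangle
\le2\sum_{T_0}4^{|T_0|}=2\cdot5^n .
\end{equation}
Hence $\langle|T|\rangle\le(1+n\log_25)/3$, and (\ref{eq:mean}) gives
$|c|\le U_n$.

For $n=3$, eq.~(\ref{eq:prob}) gives more precisely
$\langle|T|\rangle\le2+{\rm Prob}(|T|=3)\le9/4$, so that $|c|\le9$.

\medskip
Conclusion: {\em $d_n$ exists, and $d_2\le3$, $d_3\le9$, $d_n\le U_n$.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
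\subsection{\boldmath Parity eigenstates can violate $CP$ while every invariant of
order below $L_n$ is real.}
\label{sub:lower}

Let $\Pi$ be the traceless part of $\Ps^{dd}$, and define
\begin{equation}
O_j=\Pi_{j,j+1}\,\Pi_{j,j+2},\qquad w_j=2e_j-e_{j+1}-e_{j+2},\qquad j=1,\dots,n,
\label{eq:chain}
\end{equation}
with the convention that {\em both $n+1$ and $n+2$ stand for $1$}. The operator
$O_j$ has weight $w_j$. In the potential (\ref{eq:V}) take
\begin{equation}
\M'=m^2\Tr\hat X^\dagger\hat X+\Tr\bigl(\Sc^{ud\,\dagger}y\,\Sc^{ud}\bigr)
+\delta\Tr(\Sc^{uu})^2+\sum_{j=1}^n\bigl(z_jO_j+\bar z_j\ol O_j\bigr).
\label{eq:example}
\end{equation}
Here $m^2,\delta>0$, and $y$ is diagonal with distinct positive entries. The
$z_j$ are non-zero, and small enough for $\M'$ to be positive.

The mass form (\ref{eq:MM}) conserves parity. Its matrix $Y$ is $ny/4$ plus a
multiple of the identity, and does not depend on the $z_j$. The term in $\delta$
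separates the traces of the $uu$ and $dd$ blocks. So $\M$ is non-degenerate.

The components $2,\dots,n$ of a relation $\sum c_jw_j=0$ read
\begin{equation}
2c_2=c_1,\qquad2c_j=c_{j-1}+c_{j-2}\quad(3\le j\le n).
\end{equation}
The first component follows from them, because each weight has zero sum. The
solutions are proportional to
\begin{equation}
c_j=2^{n-j}\;\frac{2^j-(-1)^j}{3}.
\label{eq:c}
\end{equation}
These are positive integers. They are coprime, since $c_1=2^{n-1}$ and $c_n$ is
odd. Every relation is therefore an integer multiple of (\ref{eq:c}), whose
length is
\begin{equation}
\sum_{j=1}^nc_j=\frac{2^n}3\sum_{j=1}^n\Bigl(1-\bigl(-\tfrac12\bigr)^j\Bigr)=L_n .
\end{equation}
In particular there is no relation of length $1$ or $2$, so the $2n$ weights
$\pm w_j$ are distinct and non-zero.

Choose the phases of the $z_j$ such that
\begin{equation}
J_n=\Im\prod_{j=1}^nz_j^{\,c_j}\ne0 .
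\label{eq:J}
\end{equation}

\noindent
$\bullet$ {\em $CP$ is violated.} A $CP$ transformation preserving $\M$ would be
of type I and would preserve $Y$, so $u$ would be diagonal. Comparing the terms
of weight $\pm w_j$ would give $\bar z_j=e^{i\phi\cdot w_j}z_j$, and hence
$J_n=0$.

\medskip\noindent
$\bullet$ {\em All invariants of order $d<L_n$ are real.} Such an invariant is a
polynomial in the $z_j,\bar z_j$ with real coefficients and of degree at most
$d$. It is unchanged by $z_j\to e^{i\phi\cdot w_j}z_j$, which is a change of
basis. In each of its monomials $\prod z_j^{a_j}\bar z_j^{a'_j}$, the vector
$a-a'$ is thus a relation of length at most $d$. This forces $a=a'$.

\medskip
For $\lambda v^2$ large, the potential has no $CP$ symmetry even among the wider
class of all isometries obeying (\ref{eq:theta}). Indeed, all scalars are then
heavier than all pseudoscalars. Such a symmetry preserves $\M$, hence the
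subspace of scalars, and hence $\M'$ by (\ref{eq:MM}). By (\ref{eq:V}) and
(\ref{eq:cov}) it then preserves $V_s$, and this case has just been excluded.

For two generations and $\K=\I$, put $\Pi_{12}=K^0$ and $\Pi_{11}=\eta/\sqrt2$.
Then $O_1=K^0\eta/\sqrt2$, $O_2=(\ol{K^0})^2$ and $J_2=\Im(z_1^2z_2)$. The
violation is seen directly in oscillations. In the basis $(K^0,\ol{K^0},\eta)$,
the hermitian squared-mass matrix $\Delta$ has equal diagonal entries, with
$\Delta_{12}=2z_2$ and $\Delta_{23}=\Delta_{31}=z_1/\sqrt2$. An ultrarelativistic
beam of energy $E$ evolves during a time $t$ by $e^{-is\Delta}$, where $s=t/2E$.
The probabilities for $K^0\to\ol{K^0}$ and $\ol{K^0}\to K^0$ differ by
\begin{equation}
|(e^{-is\Delta})_{21}|^2-|(e^{-is\Delta})_{12}|^2
=2s^3\,\Im(\Delta_{12}\Delta_{23}\Delta_{31})+O(s^4)=2s^3J_2+O(s^4).
\end{equation}

For three generations the operators are $K^0B_d^0$, $B_s^0\ol{K^0}$ and
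$(\ol{B_d^0})^2$, and the first $CP$-odd quantity is $J_3=\Im(z_1^4z_2^2z_3^3)$.

\medskip
Conclusion: {\em for every $n\ge2$ and every $\K$, indirect $CP$ violation can
occur with mass eigenstates of definite parity, and $d_n\ge L_n$.} Since $L_2=3$
and $L_3=9$, the theorem is proved.

\medskip
Remark: one may prefer to admit only type I as $CP$. The second non-degeneracy
condition is then not needed, and the lower bound is reached within the custodial
mass terms of \cite{Machet98}. In (\ref{eq:example}), set $\delta=0$ and replace
the second term by $\sum_\mu\Tr(\chi^\mu y\chi^\mu)$. Replace also $O_j$ by
$\sum_\mu\Pi^\mu_{j,j+1}\Pi^\mu_{j,j+2}$, where $\Pi^\mu$ is the traceless part
of $\varphi^\mu$ in (\ref{eq:quad}). The matrix $Y$ is still diagonal with
distinct entries, and still independent of the $z_j$. Indeed, a weight with an
entry $2$ cannot contribute to it, and for $n=2$ the contribution of $O_1$ is
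proportional to $\{\sigma_3,\sigma_\pm\}=0$. The two steps following
(\ref{eq:J}) are unchanged.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{\boldmath The same bounds hold for $n$ Higgs doublets.}
\label{sub:NHDM}

The general potential of $n$ doublets,
\begin{equation}
V=\sum Y_{ij}\,H_i^\dagger H_j
+\sum Z_{ij,kl}\,(H_i^\dagger H_j)(H_k^\dagger H_l),
\end{equation}
conserves $CP$ explicitly if it is invariant under $H_i\to\sum_ju_{ij}\ol H_j$
for some unitary $u$. Its basis invariants are the complete contractions of $Y$'s
and $Z$'s. As before, their order is the number of $Z$'s.

Suppose that $Y$ has distinct eigenvalues. In its eigenbasis $u$ must be
diagonal, and the components of $Z$ have the weights (\ref{eq:weight}).
Subsections \ref{sub:rel} and \ref{sub:upper} then apply without change.

For the lower bound, take, with the index convention of (\ref{eq:chain}),
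\begin{equation}
V=\sum_jy_j\,H_j^\dagger H_j+\lambda\Bigl(\sum_jH_j^\dagger H_j\Bigr)^2
+\sum_j\Bigl(z_j\,(H_j^\dagger H_{j+1})(H_j^\dagger H_{j+2})+{\rm h.c.}\Bigr).
\end{equation}
The $y_j$ are distinct, and $V$ is bounded below for small $z_j$. The weights are
those of (\ref{eq:chain}). By the argument of subsection \ref{sub:lower}, $CP$ is
violated when $J_n\ne0$, while all invariants with fewer than $L_n$ quartic
couplings are real. For three doublets the complex terms are
\[
z_1(H_1^\dagger H_2)(H_1^\dagger H_3)+z_2(H_2^\dagger H_3)(H_2^\dagger H_1)
+z_3(H_3^\dagger H_1)^2+{\rm h.c.}
\]
No invariant with eight or fewer quartic couplings detects their $CP$ violation.
This includes the invariants for explicit violation constructed in
\cite{VKLN,BR}.

\medskip
Conclusion: {\em for $n$ doublets with a non-degenerate quadratic term, the order
at which the list of $CP$-odd invariants can stop obeys (\ref{eq:main}). For
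three doublets, invariants with up to nine quartic couplings are sufficient, and
nine cannot be lowered.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion: scope and open questions.}

Two generations do suffice for indirect $CP$ violation among mesons of definite
parity, as \cite{Machet98} proposed. The mechanism, however, is not a complex
change of basis. It is a phase in a product of mass terms whose flavour charges
add up to zero.

This product can be much longer for mesons than for quarks. For non-degenerate
quarks, each entry of $\K$ joins one up flavour to one down flavour. The
relations are then generated by the cycles of a graph with $2n$ vertices, and
order $2n$ is enough. For mesons the required order grows like $n\,2^n$. The
extreme case comes from sparse textures such as (\ref{eq:example}), which I do
not propose as a fit to data. Nor does a high order make a given numerical model
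hard to test, since one can diagonalize $Y$ and solve for the phases.

Exponential growth was known in related problems. Chains of quartic terms give
Higgs potentials with a cyclic symmetry of order $2^{n-1}$ \cite{IKV}. Derksen
and Makam \cite{DM} used torus actions to obtain exponential lower bounds for
invariants of cubic forms and of tensors. General degree bounds for invariants of
tori are studied in \cite{tori}. To my knowledge, the $CP$-violating family
(\ref{eq:chain}), the bounds (\ref{eq:main}) and the value $d_3=9$ are new.

Two questions remain open. I have not determined whether $d_n=L_n$ for $n\ge4$.
And when $Y$ has repeated eigenvalues, I only have the much larger sufficient
order of Appendix~\ref{app:deg}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\bigskip\noindent{\Large\bf Appendix}
\appendix

\section{\boldmath Deriving eq.~(\protect\ref{eq:types}): the two types of $CP$
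transformation.}
\label{app:CP}

Both types preserve $V_s$ and satisfy (\ref{eq:theta}), the second because
$\sigma_2g\sigma_2=\bar g$ in $SU(2)$.

Conversely, an isometry $\theta$ which preserves $V_s$ preserves
$\Tr(\Sigma^\dagger\Sigma)^2$. It therefore commutes with the gradient map
$\Sigma\mapsto\Sigma\Sigma^\dagger\Sigma$. Put $\Sigma=\I+A+iB$, with $A,B$
hermitian. The terms of first and second degree of this map are
\begin{equation}
3A+iB,\qquad3A^2+B^2+i(AB+BA).
\label{eq:expand}
\end{equation}
Since $\theta(\I)=\I$, the map $\theta$ commutes with both.

The first term shows that $\theta(A+iB)=\theta(A)+i\rho(B)$, with $\theta(A)$ and
$\rho(B)$ hermitian. The second gives $\theta(A^2)=\theta(A)^2$. A linear
bijection of the hermitian matrices which preserves squares is
$A\to UAU^\dagger$ or $A\to UA^TU^\dagger$, with $U$ unitary \cite{JR}.

Compose $\theta$ with the inverse of this map, extended complex-linearly, so that
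$\theta(A)=A$. Then (\ref{eq:expand}) gives
\[
\rho(B)^2=B^2,\qquad\rho(AB+BA)=A\rho(B)+\rho(B)A .
\]
With $C=\rho(\I)$, it follows that $C^2=\I$ and $2\rho(A)=AC+CA$. If $C\ne\pm\I$,
some non-zero hermitian $A$ anticommutes with $C$, which contradicts the
injectivity of $\rho$. So $\rho$ is plus or minus the identity.

The original map is therefore $\theta(\Sigma)=U\Sigma'U^\dagger$, where $\Sigma'$
is one of $\Sigma,\ol\Sigma,\Sigma^T,\Sigma^\dagger$. The last two reverse the
order of products, which is incompatible with
$\theta(g\otimes\I)=\bar g\otimes\I$. For $\ol\Sigma$, this condition and Schur's
lemma give $U=1\otimes u$. For $\Sigma$, they give $U=\sigma_2\otimes u$.

\section{A sufficient order without non-degeneracy.}
\label{app:deg}

For an arbitrary mass form, a $CP$ symmetry of type I exists as soon as all
contractions of at most $2\cdot8^{n^2}$ tensors $Z$ are real. The argument is a
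standard one in invariant theory (compare \cite{Derksen}).

Let $W$ be the Zariski closure of the $GL(n,{\mathbb C})$ orbit of $Z$. The group
is defined by the $n^2$ quadratic equations $uu'=\I$, has dimension $n^2$, and
acts by polynomials of degree $4$ in $(u,u')$. B\'ezout's inequality gives
$\deg W\le2^{n^2}4^{n^2}$. An irreducible affine variety $W$ is the common zero
set of polynomials of degree at most $\deg W$ \cite{Heintz}.

If there is no symmetry of type I, then $\ol Z$ lies outside the $U(n)$ orbit of
$Z$. Invariant polynomials separate the orbits of a compact group and are
constant on $W$, so $\ol Z\notin W$. Take $f$ of degree at most $8^{n^2}$ which
vanishes on $W$ but not at $\ol Z$. The average of $|f|^2$ over $U(n)$ is an
invariant polynomial of degree at most $2\cdot8^{n^2}$ which separates $Z$ from
$\ol Z$. By the first fundamental theorem of invariant theory it is a linear
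combination of complete contractions. One of these contractions is therefore not
real.

\begin{thebibliography}{99}

\bibitem{Machet98}
B. MACHET: ``Indirect $CP$ violation in an electroweak $SU(2)_L\times U(1)$ gauge
theory of chiral mesons'', hep-ph/9804417.

\bibitem{Machet96}
B. MACHET: ``Chiral scalar fields, custodial symmetry in electroweak
$SU(2)_L\times U(1)$, and the quantization of the electric charge'',
Phys. Lett. B 385 (1996) 198.

\bibitem{KMJ}
M. KOBAYASHI and T. MASKAWA: Prog. Theor. Phys. 49 (1973) 652;\\
C. JARLSKOG: Phys. Rev. Lett. 55 (1985) 1039.

\bibitem{LSB}
L. LAVOURA and J.P. SILVA: ``Fundamental $CP$-violating quantities in a
$SU(2)\otimes U(1)$ model with many Higgs doublets'', hep-ph/9404276;\\
F.J. BOTELLA and J.P. SILVA: Phys. Rev. D 51 (1995) 3870.

\bibitem{GH}
J.F. GUNION and H.E. HABER: ``Conditions for $CP$-violation in the general
two-Higgs-doublet model'', hep-ph/0506227;\\
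G.C. BRANCO, M.N. REBELO and J.I. SILVA-MARCOS: ``$CP$-odd invariants in models
with several Higgs doublets'', hep-ph/0502118.

\bibitem{VKLN}
I. de MEDEIROS VARZIELAS, S.F. KING, C. LUHN and T. NEDER: ``$CP$-odd invariants
for multi-Higgs models: applications with discrete symmetry'',
Phys. Rev. D 94 (2016) 056007.

\bibitem{BR}
E. BRYAN and A. RAJARAMAN: ``The Hilbert series and the flavor invariants of the
3HDM'', arXiv:2604.18895.

\bibitem{covariant}
C.C. NISHI: ``$CP$ violation conditions in $N$-Higgs-doublet potentials'',
hep-ph/0605153;\\
I.P. IVANOV, C.C. NISHI, J.P. SILVA and A. TRAUTNER: ``Basis-invariant conditions
for $CP$ symmetry of order 4'', arXiv:1810.13396;\\
R. PLANTEY and M.Aa. SOLBERG: ``Computable conditions for order-2 $CP$ symmetry
in NHDM potentials'', arXiv:2404.02004.

\bibitem{INT}
I.P. IVANOV, C.C. NISHI and A. TRAUTNER: ``Beyond basis invariants'',
arXiv:1901.11472, section IV.

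\bibitem{Machet01}
B. MACHET: ``Mass matrices and eigenstates for scalars / pseudoscalars; indirect
$CP$ violation, mass hierarchies and symmetry breaking'', hep-ph/0109226.

\bibitem{custodial}
A. POMAROL and R. VEGA: Nucl. Phys. B 413 (1994) 3;\\
C.C. NISHI: ``Custodial $SO(4)$ symmetry and $CP$ violation in $N$-Higgs-doublet
potentials'', arXiv:1103.0252.

\bibitem{IKV}
I.P. IVANOV, V. KEUS and E. VDOVIN: ``Abelian symmetries in multi-Higgs-doublet
models'', arXiv:1112.1660.

\bibitem{BI}
G.C. BRANCO and I.P. IVANOV: ``Group-theoretic restrictions on generation of
$CP$-violation in multi-Higgs-doublet models'', arXiv:1511.02764.

\bibitem{DM}
H. DERKSEN and V. MAKAM: ``An exponential lower bound for the degrees of
invariants of cubic forms and tensor actions'', arXiv:1902.10773.

\bibitem{tori}
D. WEHLAU: Ann. Inst. Fourier 43 (1993) 1055;\\
M. DOMOKOS: ``Separating monomials for diagonalizable actions'',
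arXiv:2202.07002.

\bibitem{JR}
N. JACOBSON and C.E. RICKART: ``Jordan homomorphisms of rings'',
Trans. Amer. Math. Soc. 69 (1950) 479;\\
R.V. KADISON: ``Isometries of operator algebras'', Ann. Math. 54 (1951) 325.

\bibitem{Derksen}
H. DERKSEN: ``Polynomial bounds for rings of invariants'',
Proc. Amer. Math. Soc. 129 (2001) 955.

\bibitem{Heintz}
J. HEINTZ: ``Definability and fast quantifier elimination in algebraically closed
fields'', Theor. Comput. Sci. 24 (1983) 239.

\end{thebibliography}
\end{document}
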